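\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\econd}[2]{\mathbb{E}\!\left[#1\;\middle\vert\;#2\right]}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}

\title{\bf Short proofs of transience and recurrence\\ for self-interacting random walks}
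\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a walk in $\R^d$, $d\geq 3$, which uses its past to select the law of its next step from a finite list of $d$-dimensional mean $0$ measures. Peres, Popov and Sousi proved that two measures with $2+\beta$ moments can only produce a transient walk, while $d$ measures can produce a recurrent one. We give short proofs of both theorems. The first is reduced to an inequality in one real variable and a telescoping sum, and the second to one second derivative of an explicit function. We also give a short fixed point proof of the extension to $d-1$ measures due to Eldan, Nazarov and Peres, assuming only second moments.
\newline
\newline
\emph{Keywords and phrases.} Adapted rule, trace condition, Lyapunov function.
\newline
MSC 2020 \emph{subject classifications.} Primary 60G50; Secondary 60J10.
\end{abstract}

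\section{Introduction}

A walker in $\R^3$ is given two mean $0$ step distributions, neither of them supported on a plane, and may look at the whole trajectory so far before deciding which one to use next. Is there a strategy that returns to a bounded set infinitely often?

Answering a question from~\cite{BKS}, Peres, Popov and Sousi~\cite{PPS} showed, under a moment assumption, that there is none. They also showed that with three suitable distributions there is one. These two theorems determine how many measures are needed for recurrence in dimension~$3$, and the purpose of this paper is to give simpler proofs of both, in the generality in which they were stated.

The problem belongs to the study of walks with memory, along with reinforced and excited random walks; see e.g.~\cite{Benaim, BenWilson}. Its closest relatives are the balanced excited walks~\cite{BKS, PSS}, to which the transience criterion of~\cite{PPS} has been applied in~\cite{CPR, Qin}. An account of the case of bounded steps is in the lecture notes~\cite{KP}. The Lyapunov function approach, used both in~\cite{PPS} and here, goes back to Lamperti~\cite{Lamperti}; see~\cite{GMMW, MPW} for its application to non-homogeneous walks with zero drift.

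\begin{definition}\label{def:walk}
Let $\mu_1,\ldots,\mu_k$ be probability measures on $\R^d$ and let $(\F_n)$ be a filtration. An \emph{adapted rule} is an adapted process $(\ell(n))_{n\geq0}$ with values in $\{1,\ldots,k\}$. An adapted process $X$ with $X_0=0$ is \emph{generated} by the measures and the rule if, for each $n$, the conditional law of $X_{n+1}-X_n$ given $\F_n$ is $\mu_{\ell(n)}$. It is \emph{transient} if $\norm{X_n}\to\infty$ a.s.
\end{definition}

The norm is always Euclidean. If $Z\sim\mu$, then $\mu$ has $p$ moments when $\E{\norm{Z}^p}<\infty$. A mean $0$ measure with two moments is called $d$-dimensional when its covariance matrix $\E{ZZ^T}$ is invertible. We write $\lambda_{\max}(M)$ for the largest eigenvalue of a symmetric matrix $M$.

\subsection{Transience results}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.2]{PPS}}]\label{thm:two}
Let $d\geq 3$ and $\beta>0$. Two $d$-dimensional mean $0$ measures on $\R^d$ with $2+\beta$ moments generate a transient walk under every adapted rule.
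\end{theorem}

As in~\cite{PPS}, a change of basis reduces it to a criterion on covariance matrices, called there the \emph{trace condition}.

\begin{theorem}[{\cite[Theorem~1.3]{PPS}}]\label{thm:trace}
Let $\beta>0$, and let $\mu_1,\ldots,\mu_k$ have mean $0$, $2+\beta$ moments and covariance matrices $M_1,\ldots,M_k$. If some matrix $A$ satisfies
\begin{equation}\label{eq:trace}
\tr(AM_jA^T)>2\lambda_{\max}(AM_jA^T),\qquad j=1,\ldots,k,
\end{equation}
then these measures generate a transient walk under every adapted rule.
\end{theorem}

Nearly all the work lies in this criterion. The proof in~\cite{PPS} expands $\norm{x}^{-\alpha}$ in $d$ variables with a third order remainder, truncates the step, and estimates the effect of the truncation on each term. It then flattens the function near the origin, proves separately that the walk is unbounded, and applies the super-martingale convergence theorem.

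We also use a negative power, in the familiar smoothed form $(r^2+\norm{x}^2)^{-\alpha}$, but we work only with the scalar increment $2\langle x,Z\rangle+\norm{Z}^2$ of the squared norm. By monotonicity it is enough to truncate the term $\norm{Z}^2$. The linear term then keeps its mean and variance, and comparison with a parabola replaces the expansion. For large $r$ the drift is strictly negative at \emph{every} point, so transience follows by summing it. No unboundedness argument or martingale theorem is needed.

Theorems~\ref{thm:trace} and~\ref{thm:two} are proved in Sections~\ref{sec:trace} and~\ref{sec:two}. Section~\ref{sec:more}, on which nothing else depends, contains the following strengthening of both.

\begin{theorem}\label{thm:more}
Let $\mu_1,\ldots,\mu_k$ be mean $0$ measures on $\R^d$, $d\geq3$, with two moments. Assume either that~\eqref{eq:trace} holds for some $A$, or that $k\leq d-1$ and the measures are $d$-dimensional. Then there is a constant $C$ such that, under every adapted rule,
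\[
\sum_{n\geq 0}\pr{\norm{X_n}\leq r}\leq Cr^2\qquad\text{for all } r\geq1.
\]
In particular, $X$ is transient.
\end{theorem}

Transience for $d-1$ measures was conjectured in~\cite{PPS} and proved by Eldan, Nazarov and Peres~\cite{ENP}. They obtained $A$ as a constrained minimizer, using eigenvalue perturbation estimates on the boundary of the constraint set. We obtain it from Brouwer's theorem. The standing assumption in~\cite{ENP} is three moments, but their Theorem~4, on late returns to a ball, is stated with two, so we claim no priority for the weaker hypothesis.

\subsection{A recurrent walk}

Let $e_1,\ldots,e_d$ be the standard basis, and let $\varrho(x)$ be the first index $i$ that maximizes $|x_i|$. Given $\gamma>0$, consider the Markov chain on $\Z^d$ that jumps from $x$ to each of $x\pm e_i$ with probability
\begin{equation}\label{eq:chain}
\frac{\gamma_i(x)}{2(\gamma+d-1)},\qquad\text{where}\quad
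\gamma_i(x)=\begin{cases}\gamma&\text{if } i=\varrho(x),\\ 1&\text{otherwise.}\end{cases}
\end{equation}
This walk, introduced in~\cite{PPS}, uses one $d$-dimensional mean $0$ measure for each of the $d$ values of $\varrho$.

\begin{theorem}\label{thm:rec}
If $d\geq3$ and $\gamma\geq(6d)^4$, then the chain~\eqref{eq:chain} is recurrent.
\end{theorem}

This is~\cite[Theorem~1.5]{PPS}, with an explicit bound in place of ``large enough $\gamma$''. The proof given there, which is the only earlier one we know, builds a Lyapunov function on each cone $\{\varrho=i\}$ by solving a differential inequality in spherical coordinates. A second computation is then needed where the cones meet. In Section~\ref{sec:rec} we use a function given by one formula and smooth away from the origin, which removes both steps.

\section{Transience}

\subsection{From the trace condition to transience}\label{sec:trace}

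For parameters $r>0$ and $\alpha\in(0,1)$, put
\[
w(x)=r^2+\norm{x}^2\qquad\text{and}\qquad\phi(x)=w(x)^{-\alpha},
\]
so that $0<\phi\leq r^{-2\alpha}$.

\begin{lemma}\label{lem:drift}
Let $Z$ have mean $0$ and a covariance matrix $M$ with $\tr(M)>2\lambda_{\max}(M)$. For every small enough $\alpha$ there are $c,r_0>0$ such that, for all $r\geq r_0$ and all $x$,
\begin{equation}\label{eq:drift}
\E{\phi(x+Z)}-\phi(x)\leq -c\,w(x)^{-1-\alpha}+r^{-2\alpha}\,\pr{2\norm{Z}>\alpha\sqrt{w(x)}}.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $\lambda=\lambda_{\max}(M)$ and $\kappa=(1+\alpha)/(1-\alpha)^3$, and let $\alpha$ be so small that $\tr(M)>2\kappa\lambda$. On $[-\alpha,\infty)$ the second derivative of $(1+u)^{-\alpha}$ is at most $\alpha\kappa$, so
\begin{equation}\label{eq:parabola}
(1+u)^{-\alpha}\leq p(u):=1-\alpha u+\tfrac12\alpha\kappa u^2\qquad\text{for } u\geq-\alpha.
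\end{equation}
Abbreviate $w=w(x)$ and set
\[
U=\frac{2\langle x,Z\rangle+\min(\norm{Z}^2,\sqrt r)}{w},\qquad\text{so that}\quad w(x+Z)\geq (1+U)\,w.
\]
If $U\geq-\alpha$, then $\phi(x+Z)\leq\phi(x)p(U)$ by~\eqref{eq:parabola}. If $U<-\alpha$, then $p(U)>0$ and $2\norm{x}\norm{Z}>\alpha w$, whence $2\norm{Z}>\alpha\sqrt w$. In both cases
\begin{equation}\label{eq:pointwise}
\phi(x+Z)\leq\phi(x)\,p(U)+r^{-2\alpha}\,\ind\big(2\norm{Z}>\alpha\sqrt w\big).
\end{equation}
The variable $\langle x,Z\rangle$ has mean $0$ and second moment at most $\lambda w$. Using the triangle inequality in $L^2$ and $\sqrt w\geq r$, we get
\[
w\,\E{U}=\E{\min(\norm{Z}^2,\sqrt r)}\qquad\text{and}\qquad w\,\E{U^2}\leq\big(2\sqrt\lambda+r^{-1/2}\big)^2.
\]
The right-hand sides do not depend on $x$, and tend to $\tr(M)$ and $4\lambda$ as $r\to\infty$. Hence, with $c=\frac\alpha2(\tr(M)-2\kappa\lambda)$, we have $\E{p(U)}\leq1-c/w$ for all $x$ once $r$ is large. Now take expectations in~\eqref{eq:pointwise}.
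\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:trace}}]
The walk $AX$ is generated by measures with covariance matrices $AM_jA^T$, and its transience implies that of $X$. So we may assume $A=I$. Choose $\alpha\leq\beta/2$, $c$ and $r_0$ so that~\eqref{eq:drift} holds for all $k$ measures. By Markov's inequality for $\norm{Z}^{2+2\alpha}$, the probability in~\eqref{eq:drift} is at most $Cw(x)^{-1-\alpha}$, with $C$ independent of $r$ and $x$. Fix $r\geq r_0$ with $Cr^{-2\alpha}\leq c/2$. Conditioning on $\F_n$ gives
\[
\frac c2\,\E{w(X_n)^{-1-\alpha}}\leq\E{\phi(X_n)}-\E{\phi(X_{n+1})}.
\]
The right-hand side telescopes, so $\sum_n w(X_n)^{-1-\alpha}$ has expectation at most $2\phi(0)/c$. Its terms therefore tend to $0$ a.s., that is, $\norm{X_n}\to\infty$.
\end{proof}

\subsection{Two measures}\label{sec:two}

The change of basis below is that of~\cite[Proposition~2.4]{PPS}, written in $d$ dimensions.

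\begin{proof}[{\bf Proof of Theorem~\ref{thm:two}}]
Choose an orthogonal matrix $V$ such that
\[
VM_1^{-1/2}M_2M_1^{-1/2}V^T=\diag(a_1,\ldots,a_d),\qquad a_1\geq\cdots\geq a_d>0,
\]
and let $A=\diag(\sqrt{a_2/a_1},1,\ldots,1)\,VM_1^{-1/2}$. Then
\[
AM_1A^T=\diag(a_2/a_1,1,\ldots,1),\qquad AM_2A^T=\diag(a_2,a_2,a_3,\ldots,a_d).
\]
Each of these matrices has $d\geq3$ positive eigenvalues, the largest of which is repeated. Thus~\eqref{eq:trace} holds and Theorem~\ref{thm:trace} applies.
\end{proof}

\subsection{More measures and fewer moments}\label{sec:more}

We turn to Theorem~\ref{thm:more}, starting with its linear algebra. The next statement is a case of~\cite[Theorem~1]{ENP}. Our proof uses Brouwer's theorem: a continuous map of a nonempty compact convex subset of a Euclidean space into itself has a fixed point. For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite.

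\begin{proposition}\label{pro:balance}
Let $d\geq3$ and $k\leq d-1$. For any positive definite $d\times d$ matrices $M_1,\ldots,M_k$, some matrix $A$ satisfies~\eqref{eq:trace}.
\end{proposition}

\begin{proof}[{\bf Proof}]
By scaling, assume $M_j\succeq2I$ for all $j$. Let $S=I+\sum_jM_j$ and pick $\eta>0$ with $M_j\succeq\eta S$ for all $j$. The set $\mathcal K=\{P:I\preceq P\preceq S\}$ is compact and convex. For $P\in\mathcal K$, the matrix $B_j=P^{-1/2}M_jP^{-1/2}$ has eigenvalues $\lambda_{j,1}\geq\cdots\geq\lambda_{j,d}\geq\eta$. Let $v_j$ be a unit eigenvector for $\lambda_{j,1}$, and define
\[
t_j=\min\Big(1,\frac{\lambda_{j,1}-\lambda_{j,2}}{\eta}\Big),\qquad
R_j(P)=t_j\lambda_{j,1}\,P^{1/2}v_jv_j^TP^{1/2}.
\]
The eigenvalues are continuous in $P$. So is the projection $v_jv_j^T$ wherever $\lambda_{j,1}>\lambda_{j,2}$, and elsewhere $t_j=0$. Hence $R_j$ is well defined and continuous. Also $0\preceq R_j(P)\preceq M_j$, because $\lambda_{j,1}v_jv_j^T\preceq B_j$. Thus $P\mapsto I+\sum_jR_j(P)$ maps $\mathcal K$ continuously into itself, and has a fixed point
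\[
P=I+\sum_{j=1}^kR_j(P).
\]
The sum has rank at most $k<d$, so $Pu=u$ for some unit vector $u$. It follows that $\lambda_{j,1}\geq u^TB_ju=u^TM_ju\geq2$ for every $j$. On the other hand, $R_j(P)\preceq P$ gives $t_j\lambda_{j,1}\leq1$. Hence $t_j<1$, so that
\[
\lambda_{j,1}<\lambda_{j,2}+\eta\leq\lambda_{j,2}+\lambda_{j,3}.
\]
This gives~\eqref{eq:trace} with $A=P^{-1/2}$.
\end{proof}

With only two moments, the last term of~\eqref{eq:drift} need not be small compared with the first at each point. We absorb it after summing over time instead.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:more}}]
By Proposition~\ref{pro:balance}, condition~\eqref{eq:trace} holds in both cases. Since $\norm{AX_n}\leq\norm{A}\norm{X_n}$, we may again assume $A=I$. Choose $\alpha,c,r_0$ so that~\eqref{eq:drift} holds for all $k$ measures. Take $Z_j\sim\mu_j$ and let $W=(2/\alpha)\max_j\norm{Z_j}$. As $\E{W^2}<\infty$, we can increase $r_0$ so that $\E{W^2\ind(W\geq r_0)}\leq c/8$. Fix $N$ and set
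\[
G(r)=\sum_{n=0}^{N-1}\pr{\norm{X_n}\leq r},\qquad H=\sup_{r\geq r_0}\frac{G(r)}{r^2}\leq\frac N{r_0^2}<\infty.
\]
For $r\geq r_0$, the right-hand side of~\eqref{eq:drift} multiplied by $r^{2\alpha}$ is at most
\[
-\frac{c}{4r^2}\,\ind(\norm{x}\leq r)+\pr{W\geq r,\ W\geq\norm{x}}.
\]
Evaluate this at $x=X_n$, take expectations and sum over $n<N$. Since $r^{2\alpha}\phi(0)=1$, telescoping and Fubini's theorem yield
\[
\frac c4\cdot\frac{G(r)}{r^2}\leq1+\E{G(W)\ind(W\geq r)}\leq1+H\,\E{W^2\ind(W\geq r_0)}\leq1+\frac c8H.
\]
Taking the supremum over $r\geq r_0$ gives $H\leq8/c$. Letting $N\to\infty$ proves the bound for $r\geq r_0$, and by monotonicity for $r\geq 1$ with a larger constant. In particular, every ball is a.s.\ visited only finitely often.
\end{proof}

\section{Recurrence with $d$ measures}\label{sec:rec}

Following~\cite{PPS}, we look for a homogeneous function that is strictly concave in the favoured direction $e_{\varrho(x)}$, so that a large $\gamma$ outweighs the other directions. The function $\sum_j|x_j|^{1/2}$ has this property, because the favoured coordinate is far from $0$. It only remains to round off its cusps. Put $\epsilon=(6d)^{-4}$ and
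\[
f(x)=\sum_{j=1}^dq_j(x)^{1/4},\qquad\text{where}\quad q_j(x)=x_j^2+\epsilon\sum_{i\neq j}x_i^2.
\]
This function is smooth on $\R^d\setminus\{0\}$, is homogeneous of degree $1/2$, and tends to infinity with $\norm{x}$.

\begin{lemma}\label{lem:concave}
If $\gamma\geq(6d)^4$, then $\sum_i\gamma_i(x)\,\partial_i^2f(x)\leq-\norm{x}^{-3/2}$ for all $x\neq0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By homogeneity we may take $\norm{x}=1$, so that $\epsilon\leq q_j\leq1$. With $a=1$ if $j=i$ and $a=\epsilon$ otherwise,
\begin{equation}\label{eq:second}
\partial_i^2\big(q_j^{1/4}\big)=\frac a2\,q_j^{-3/4}\Big(1-\frac{3ax_i^2}{2q_j}\Big).
\end{equation}
For $j\neq i$ this is at most $\epsilon^{1/4}/2=1/(12d)$, so these terms contribute at most $1/12$ to $\partial_i^2f$. The term $j=i$ is always at most $\epsilon^{-3/4}/2=108d^3$. If $i=\varrho(x)$, then $q_i\leq(1+d\epsilon)x_i^2\leq\frac98x_i^2$, so the last factor in~\eqref{eq:second} is at most $-1/3$ for $j=i$, and that term is at most $-1/6$. Altogether,
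\[
\sum_i\gamma_i(x)\,\partial_i^2f(x)\leq-\frac{\gamma}{12}+(d-1)\Big(108d^3+\frac1{12}\Big)\leq-1,
\]
since $\gamma/12\geq108d^4$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rec}}]
By homogeneity the third derivatives of $f$ are $O(\norm{x}^{-5/2})$, so as $x\to\infty$,
\[
f(x+e_i)+f(x-e_i)-2f(x)=\partial_i^2f(x)+O(\norm{x}^{-5/2}).
\]
Summing with the weights~\eqref{eq:chain} and using Lemma~\ref{lem:concave}, we get
\[
\econd{f(X_{n+1})-f(X_n)}{X_n=x}\leq\frac{-\norm{x}^{-3/2}}{2(\gamma+d-1)}+O(\norm{x}^{-5/2}),
\]
which is negative outside a finite set $F\subset\Z^d$.

The rest is the standard recurrence criterion~\cite[Theorem~2.2.1]{FMM}, whose proof we recall. Start the chain at any $x$ and stop it on entering $F\cup\{f\geq L\}$. This happens a.s., since the chain is irreducible and $\{f<L\}$ is finite. Along the stopped chain $f$ is a nonnegative super-martingale, so the probability of stopping outside $F$ is at most $f(x)/L$. Letting $L\to\infty$, we see that $F$ is hit a.s.\ from every starting point, and hence is visited infinitely often. As $F$ is finite and the chain is irreducible, the chain is recurrent.
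\end{proof}

\section*{A question}

For $1\leq\gamma<d-1$ the step covariances of~\eqref{eq:chain} have trace $1$ and largest eigenvalue $\gamma/(\gamma+d-1)<1/2$, so the chain is transient by Theorem~\ref{thm:trace}. The bound $(6d)^4$ in Theorem~\ref{thm:rec} was chosen for ease of computation.

\begin{question}
Is there a constant $C$ such that the chain~\eqref{eq:chain} is recurrent for all $d\geq3$ and all $\gamma\geq Cd$?
\end{question}

\end{document}
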